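# Incentive-Compatible Learning in Matching Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

In many matching markets, participants learn their preferences from experience, and no clearinghouse controls their proposals. Decentralized algorithms can learn the player-optimal stable matching when everyone complies, but it has remained open whether compliance can be made an approximate equilibrium in general markets. We study $N$ players who repeatedly propose to $K$ arms with arbitrary priorities, observe the resulting matching, and receive private noisy rewards. We construct an algorithm under which, in every market, each player's stable regret over $T$ rounds is $O(\log T)$ and no player can gain more than $O(\log T)$ by any deviation. If mean rewards are known to be at least $\gamma$, its regret is $O((K+N/\gamma)\log T/\Delta^2)$, where $\Delta$ is the preference gap. We then show that the term $N/\gamma$ is unavoidable for algorithms with comparable incentive guarantees, even with a mediator. Thus the usual rate $O(K\log T/\Delta^2)$ is incompatible with such guarantees, and our rate is optimal up to a constant when $K\le N/\gamma$. Finally, we obtain polylogarithmic regret and a sublinear gain from deviating when players observe only their own outcomes.

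## 1. Introduction

Participants in online labor markets often discover what they want by trying it. A firm, for example, learns how well a freelancer suits its tasks by hiring him, and the freelancer accepts the best offer he receives. Learning algorithms can guide firms to a stable matching in such a market, provided that every firm runs the algorithm it is given.

A firm need not comply. It may prolong the search in order to keep hiring a freelancer whom it would lose once the market settles. It may also make an offer merely to push a rival toward someone else. Deferred acceptance is strategy-proof when preferences are reported once, but neither deviation is a one-time report. Can a market learn its stable matching quickly when any participant may deviate?

This paper shows that it can, and determines the cost. We construct a decentralized algorithm with logarithmic regret under which the gain from any unilateral deviation is also logarithmic, for all preferences and priorities. This settles a question left open by Liu, Ruan, Mania, and Jordan (2021), whose algorithm is incentive compatible when all arms share one priority order but not in general. We also prove that incentives raise the optimal regret.

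We study repeated matching between players (firms) and arms (freelancers). In each round, every arm accepts its highest-priority proposer, who privately receives a noisy reward. Everyone observes the matching. Players know neither their own mean rewards nor the priorities. A player's *regret* is her shortfall relative to the player-optimal stable matching. Her *gain* is the most she can add to her expected total reward by changing her strategy, even if she knows the entire market.

Our algorithm addresses the two deviations separately. To make prolonged search unprofitable, it requires players to sit out before each block of exploration. To prevent a player from diverting her rivals, it uses *audits*: rounds in which players repeat proposals that were previously rejected. A player who has been pushed away from an arm thereby continues to keep lower-priority players off it. The algorithm never needs to identify the deviator.

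Sitting out looks wasteful, but waste of this order is necessary. A player who is nearly indifferent between two arms may have to sample an arm that she will not obtain, because her ranking determines where others are matched. A player who strongly prefers that arm can feign indifference. If mean rewards can be as low as $\gamma$, deterring her takes about $1/\gamma$ wasted rounds per sample. This yields a lower bound of order $N\log T/(\gamma\Delta^2)$.

In some markets, players see only whether their own proposals succeed. We extend the construction to this case by holding audits on a fixed schedule.

**Related literature.** Liu, Mania, and Jordan (2020) began the regret analysis of matching markets. Their centralized platform combines deferred acceptance with upper confidence bounds, a combination we use off the equilibrium path. It limits what a deviator earns above her player-optimal stable payoff, but does not secure that payoff for a player who complies. For decentralized markets, Liu et al. (2021) and Sankararaman, Basu, and Sankararaman (2021) establish incentive guarantees when all arms share one priority order.

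For general markets, Zhang, Wang, and Fang (2022) and Kong and Li (2023) obtain regret $O(K\log T/\Delta^2)$ without incentive guarantees. Our exploration schedule follows this line of work. The closest paper is Kong and Li (2024). They observe that a player can profit by stalling exploration, and they give an algorithm with regret $O(N^2K\log T/\Delta^2)$ under which misreporting cannot improve a player's *final* arm. We bound total reward under arbitrary deviations. By this measure, their algorithm permits a linear gain (Example 1). The gaps in these three papers are no larger than ours.

Our equilibrium notion is that of Boursier and Perchet (2020), who use trigger strategies in multiplayer bandits without priorities. Okumura (2025) protects a learning buyer against an adaptive seller through exploration that does not depend on the buyer's type, tests against the resulting baseline, and a permanent switch after a failed test. We use the same devices, although our switch is to audited matching rather than to exit. Waiting serves as money burning (Hartline and Roughgarden, 2008). We also draw on the blocking lemma (Gale and Sotomayor, 1985) and stable improvement cycles (Erdil and Ergin, 2008). The lower bound uses an interrupter in the sense of Kesten (2010) and a quantitative form of the truncation argument of Abdulkadiroğlu, Pathak, and Roth (2009).

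**Roadmap.** Section 2 sets out the model, and Section 3 exhibits two profitable deviations from existing algorithms. Section 4 introduces audits. Sections 5 and 6 give the algorithm and the matching lower bound. Section 7 treats private feedback, and Section 8 discusses what remains open. The appendix contains the proofs.

## 2. Model

### 2.1 Repeated matching and learning algorithms

There are $N\ge2$ players, $K\ge N$ arms, and $T\ge2$ rounds. Each arm has a strict priority order over players. We say that $k$ *outranks* $j$ at $b$ if arm $b$ gives $k$ higher priority. Player $i$'s rewards from arm $a$ are independent draws from a distribution on $[0,1]$ with mean $\mu_{ia}>0$. Each player's means are distinct. A *market* consists of the priorities and reward distributions.

In each round, every player proposes to one arm or abstains. Each arm accepts its highest-priority proposer and rejects the others. Accepted players privately observe their rewards, and all others receive zero. The round's *outcome* is the resulting matching $m_t$. As in Kong and Li (2023), everyone observes the outcome.

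An *algorithm* specifies a strategy for every player, given $N$, $K$, $T$, and her label. With $\mu_{i\varnothing}:=0$, player $i$'s expected total reward is
$$U_i=\mathbb E\sum_{t=1}^T\mu_{i,m_t(i)}.$$

### 2.2 The stable benchmark

A *profile* $P$ gives each player a strict ranking $\succ_j$ of the arms, with being unmatched ranked last. A matching is *stable* if, whenever a player prefers an arm to her assignment, that arm is held by someone who outranks her. Every profile has a stable matching $m^P$ that all players weakly prefer to every other stable matching (Gale and Shapley, 1962). It matches every player because $K\ge N$.

Let $m^*$ be this matching for the true profile. Define the *stable payoffs* and the *gap* by
$$v_i:=\mu_{i,m^*(i)},\qquad \Delta:=\min_i\ \min_{a\ne m^*(i)}|\mu_{ia}-v_i|.$$

### 2.3 Regret and incentive compatibility

Let $U_i$ be evaluated when everyone follows the algorithm. Let $\overline U_i$ be the supremum of player $i$'s expected total reward over all her strategies when the others follow it. These strategies may depend on the market. Her *regret* and *gain* are
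$$R_i:=Tv_i-U_i,\qquad G_i:=\overline U_i-U_i .$$

**Definition 1 (Incentive compatibility).** An algorithm is *incentive compatible* if $\max_iG_i=O(\log T)$ in every market.

Following such an algorithm is an $O(\log T/T)$-Nash equilibrium in time-average payoffs, whatever the market.

## 3. Limits of existing algorithms

The first example shows how a player can exploit the need to explore.

**Example 1 (Stalling).** There are players $0,x,y$ and arms $a,b,c$. Player $0$ has means $0.9,0.2,0.1$ at $a,b,c$. Player $x$ ranks $a\succ c\succ b$, and $y$ ranks $c\succ a\succ b$. The priority order is $y,0,x$ at $a$ and $x,y,0$ at $c$. In deferred acceptance, player $0$ displaces $x$ from $a$, who displaces $y$ from $c$, who displaces $0$ from $a$. Thus $v_0=0.2$.

Suppose player $0$ never reports that she has finished learning. Under the ETGS algorithm of Kong and Li (2023), round-robin exploration never ends, and she earns $0.4$ per round. Under the AETDA algorithm of Kong and Li (2024), the chain of displacements never starts. She then receives $a$ in every third round and earns at least $0.3$ per round. In both cases her gain is linear in $T$.

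The second deviation is available even after preferences have been learned. Decentralized algorithms commonly implement deferred acceptance by having each player stay at an arm until she is rejected and then move down her ranking.

**Example 2 (Eviction).** The rankings of four players begin as follows:
$$i: a,c;\qquad j: a,b,d;\qquad k: b,c;\qquad l: d,a.$$
The priority orders begin $l,i,j$ at $a$; $\ i,k,j$ at $b$; and $j,l$ at $d$. If everyone complies, $j$ is rejected at $a$ and $b$ and displaces $l$ from $d$. Player $l$ then takes $a$, and $i$ ends at $c$.

Suppose instead that $i$ proposes to $b$ once and to $a$ thereafter. Her first proposal sends $k$ to $c$. When $j$ arrives at $b$, he finds it vacant and stays. Player $i$ keeps $a$ forever.

## 4. Enforcing stable payoffs

This section develops a procedure that holds a deviator to her stable payoff.

### 4.1 Two properties of the benchmark

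The first lemma is a form of the blocking lemma. It records that the blocking arm is at least as good as the blocking player's stable arm.

**Lemma 1.** *Fix a profile $P$ and a matching $m$ that some player strictly prefers to $m^P$. Then there are a player $k$ and an arm $b\neq m(k)$ such that $b$ is held in $m$ by a player whom $k$ outranks at $b$, and*
$$b\succeq_k m^P(k)\succeq_k m(k).$$

It follows that players need only compare other arms with their stable arms.

**Lemma 2.** *If every player $j$ ranks the same set of arms above $m^P(j)$ under profiles $P$ and $Q$, then $m^Q=m^P$.*

### 4.2 Audited deferred acceptance

Each player has a fixed ranking and a set of *lost* arms, which is initially empty unless stated otherwise. Her *current arm* is her highest-ranked arm that is not lost, if there is one. She *claims* her current arm and all her lost arms. There are two kinds of rounds.

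- In a *market round*, each player proposes to her current arm, and abstains if she has none.
- In an *audit of $b$*, each player who claims $b$ proposes to $b$, and the others abstain.

A player who is rejected in either kind of round marks the arm as lost. Claims are therefore never withdrawn. In Example 2, an audit of $b$ brings $k$ back for one round. This rejects $j$ and restarts the chain that removes $i$ from $a$.

**Definition 2 (Settled round).** Suppose everyone except possibly $i$ follows the procedure. A market round is *settled* if no player $j\ne i$ is rejected in it, and each such player who has a current arm had it as her current arm during an earlier audit of that arm.

**Proposition 1.**

1. *If everyone follows the procedure with profile $P$, the outcome is $m^P$ in all but at most $N(N-1)$ market rounds. If there are no audits, the outcome of the $N^2$-th market round is $m^P$.*
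2. *Suppose everyone except $i$ follows the procedure, and $i$ outranks each $j\neq i$ at all of $j$'s initially lost arms. Let $m$ be the outcome of a settled round, and let $P$ be any profile under which $m(i)\succ_i m^P(i)$. Then there are a matched player $k\ne i$ and an arm $b\ne m(k)$ such that $b\succeq_k m^P(k)\succeq_k m(k)$ under $P$, while the ranking that $k$ uses places $m(k)$ above $b$.*

In a settled round, then, a deviator can beat her stable payoff only if another player has misranked two arms whose means differ by at least $\Delta$.

## 5. An incentive-compatible algorithm

We call the algorithm *Wait and Audit* (WA). Its parameter is a nondecreasing sequence of positive integers $w_1,w_2,\ldots$, which sets the amount of waiting. Let
$$\lambda:=\lceil2\ln T\rceil,\qquad \rho(n):=\sqrt{\lambda/n},\qquad n_e:=4^e\lambda,$$
so that $\rho(n_e)=2^{-e}$. Ties in rankings are broken by arm labels.

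### 5.1 Learning mode

Play begins in learning mode. Epoch $e=1,2,\ldots$ has four phases.

**Phase 1: waiting.** Everyone abstains for $Nw_en_e$ rounds.

**Phase 2: sampling.** In the $t$-th of $Kn_e$ rounds, player $j$ proposes to arm $j+t$ modulo $K$. There are no conflicts, so she obtains $n_e$ rewards from each arm. She ranks the arms by the averages of these rewards.

**Phase 3: matching.** Starting with no lost arms, the players run $N^2$ market rounds. Let $m$ be the last outcome. A matched player is *sure* if her average at her arm in $m$ differs by more than $2\cdot2^{-e}$ from her average at every other arm.

**Phase 4: testing.** If $m$ leaves someone unmatched, the test fails. Otherwise, there is one round for each arm $b$ occupied in $m$. In that round, a player proposes to $b$ if she is sure and ranks $b$ at least as high as her arm in $m$; otherwise she abstains. The test passes if each of these arms is won by its holder in $m$.

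If the test fails, the next epoch begins. If it passes, the players *commit*: each proposes to her arm in $m$ in all later rounds.

If the outcome of a waiting, sampling, or commitment round differs from the prescribed one, everyone switches permanently to guard mode. All these transitions depend only on public outcomes.

### 5.2 Guard mode

The *count* of a pair $(j,a)$ is the number of market rounds of guard mode in which it has been matched. If the count is $n\ge1$, the pair's *index* is the average of those $n$ rewards plus $\rho(n)$. If the count is zero, the index is infinite.

Guard mode is divided into *stretches*. At the start of a stretch, each player ranks the arms by her indices and clears her lost arms. The players then run market rounds, and after each one they proceed as follows.

1. If some count has just reached a power of two, including $1$, the stretch ends.
2. Otherwise, they audit the arm of each pair that has just been matched for the first time in a market round of this stretch.

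### 5.3 Learning and incentive guarantees

Let $e_\Delta$ be the smallest integer with $2^{e_\Delta}>4/\Delta$.

**Theorem 1 (Incentive-compatible learning).** *Under WA, the following bounds hold for every market and every player $i$, with absolute constants.*

1. *The expected number of rounds whose outcome is not $m^*$, and hence the regret $R_i$, is at most*
$$O\left(\frac{(K+Nw_{e_\Delta})\ln T}{\Delta^2}+N^2e_\Delta\right).$$
2. *No deviation earns much more than the stable payoff:*
$$\overline U_i-Tv_i\le O\left(\Big(\frac{NK}{\Delta^2}+N^2K^2+N\sum_{e:\,w_ev_i<1}4^e\Big)\ln T\right).$$

The first bound holds because, with high probability, the test passes by epoch $e_\Delta$ and passes only at $m^*$. For the second, at most $N-1$ arms are better than a player's stable arm. Sampling in epoch $e$ therefore earns her at most $Nn_e$ above her stable payoff, whereas waiting costs her $Nw_en_ev_i$. By Lemma 1, a matching that passes the test gives her at most $v_i$. If she triggers guard mode, few rounds are unsettled. Each settled round in which she beats $v_i$ gives another player a new sample of an arm that he overrates, and this can happen only logarithmically often.

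Since $G_i=R_i+(\overline U_i-Tv_i)$, the theorem has the following consequences.

**Corollary 1.**

1. *If $w_e\to\infty$, however slowly, then WA is incentive compatible and has regret $O(\log T)$ in every market.*
2. *If all means are at least $\gamma$ and $w_e=\lceil1/\gamma\rceil$, then, for $\ln T\ge N$,*
$$R_i=O\left(\Big(K+\frac N\gamma\Big)\frac{\ln T}{\Delta^2}\right),\qquad G_i=O\left(\Big(NK+\frac N\gamma\Big)\frac{\ln T}{\Delta^2}+N^2K^2\ln T\right).$$

**Remark 1.** The proof bounds every initial segment of play. Restarting WA with horizons $2^{2^k}$, $k=1,2,\ldots$, therefore gives the first part of the corollary without knowledge of $T$.

## 6. Optimality of waiting

If incentives are ignored, setting $w_e=1$ gives regret $O(K\ln T/\Delta^2)$ for large $T$, however small the means. We now show that the additional term $N/\gamma$ is the cost of incentives.

**Definition 3 (Attainable coefficient).** Fix $N$, $K$, and $\gamma$. An algorithm *attains $A$ at floor $\gamma$* if, for all sufficiently large $T$, every market with means at least $\gamma$, and every player $i$,
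$$R_i\le \frac{A\ln T}{\Delta^2},\qquad G_i\le\frac{T^{1/20}}{\Delta^2}.$$
Let $A^*(N,K,\gamma)$ be the infimum of the attainable coefficients.

The requirement on the gain is much weaker than the guarantee in Corollary 1(2).

**Theorem 2 (The price of incentives).** *For $K\ge N\ge3$ and $0<\gamma\le1/8$,*
$$A^*(N,K,\gamma)\ge\frac{N}{64000\,\gamma}.$$
*The bound holds even if the priorities are known and the players may communicate freely through a mediator, provided that rewards remain private.*

The proof places player $0$ in about $N/2$ copies of Example 1. A *hesitant* type of player $0$ slightly prefers each contested arm to her stable arm. In each copy, the other two players would benefit if her preference were ignored. Their own incentive constraints rule this out when she prefers the contested arm, while low regret requires giving them their first choices when she does not. She must therefore sample every contested arm on the order of $\ln T/\Delta^2$ times. An *eager* type, whose stable payoff is only $2\gamma$, gains a constant from each such sample and loses at most $2\gamma$ from each wasted round. She imitates the hesitant type unless the waste exceeds the sampling by a factor of order $1/\gamma$.

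**Corollary 2 (Optimal regret under incentives).** *Let $K\ge N\ge3$.*

1. *If $\gamma\le1/8$ and $K\le N/\gamma$, then $A^*(N,K,\gamma)=\Theta(N/\gamma)$, with absolute constants.*
2. *No finite coefficient is attainable at every floor $\gamma>0$.*

The second part explains why Corollary 1(1) lets $w_e$ diverge. It does not depend on our definition of the gap. If $\Delta$ in Definition 3 is replaced by the smallest difference between any two means of one player, the same proof gives $A\ge1/(8000N\gamma)$.

## 7. Extension: learning with private feedback

Suppose now that each player observes only whether her own proposal is accepted, and her reward if it is. A player can no longer see when an audit is needed, but she can still carry one out.

**Adapting the algorithm.** Fix positive integers $n$ and $\ell$. The players first follow the sampling schedule for $Kn$ rounds. Each marks as lost every arm at which she was rejected during these rounds, and ranks the other arms by their averages. They then repeat a *cycle* consisting of one audit of every arm followed by $\ell$ market rounds.

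**Theorem 3 (Learning with private feedback).** *In every market, this algorithm satisfies*
$$G_i\le O\left(Kn+\frac{KT}{\ell}+NK\ell\right)+2\rho(n)T\cdot\mathbf 1\{2\rho(n)\ge\Delta\}.$$
*If $2\rho(n)<\Delta$, then also $R_i\le O(Kn+KT/\ell+N^2)$.*

The deviator cannot affect how the others rank the arms they have not lost. She can only make them lose arms, which happens at most $NK$ times. In all other cycles, Proposition 1 holds her to what deferred acceptance would give her against their estimated rankings.

Three choices of parameters are of interest. With $n=\lceil\ln^2T\rceil$ and $\ell=\lceil T/\ln^2T\rceil$, every market has regret $O(\log^2T)$ and gain $o(T)$. With the same $n$ and $\ell=\lceil\sqrt T\rceil$, both are $O(\sqrt T)$. With $n=\lceil T^{2/3}\lambda^{1/3}\rceil$ and $\ell=\lceil\sqrt T\rceil$, the gain is $O(T^{2/3}\log^{1/3}T)$ uniformly over markets of a given size.

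## 8. Conclusion

A decentralized market can learn its player-optimal stable matching with logarithmic regret while leaving each player only a logarithmic gain from deviating. Audits prevent players from redirecting their rivals, and waiting prevents them from exploiting exploration. When the number of arms is at most $N/\gamma$, the resulting regret is optimal up to a constant.

Several questions remain. Our equilibrium concerns unilateral deviations and does not require guard mode to be sequentially rational. We have not determined the optimal regret when $K$ is much larger than $N/\gamma$, or the best dependence of the gain on market size. We also do not know whether private feedback permits regret and gain that are both polylogarithmic.

# Appendix

## A. Proofs of the matching results

### A.1 The blocking lemma (Lemma 1)

Let $S\neq\varnothing$ be the set of players who strictly prefer $m$ to $m^P$. By stability, each arm $b\in m(S)$ is held in $m^P$ by a player who outranks its holder in $m$. If one of these players $k$ is outside $S$, then $(k,b)$ is the required pair.

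Otherwise $m(S)\subseteq m^P(S)$, and the two sets are equal because they have the same size. For $b\in m(S)$, let $f(b)$ be the highest-priority player at $b$ among those who strictly prefer $b$ to their arm in $m^P$. The holder of $b$ in $m$ is one such player. If $f(b)\notin S$ for some $b$, then $f(b)$ differs from that holder and outranks her, so $(f(b),b)$ is the required pair.

In the remaining case, $b\mapsto m^P(f(b))$ maps $m^P(S)$ into itself and so has a cycle. Modify $m^P$ by giving each arm $b$ on the cycle to $f(b)$. These players are distinct and vacate exactly the arms on the cycle. The result is therefore a matching in which they are better off and nobody else is affected.

This matching is stable. A player who prefers $b$ to her new arm also prefers $b$ to her arm in $m^P$. If $b$ is off the cycle, its holder is unchanged and outranks her. If $b$ is on the cycle, $f(b)$ outranks her by definition. This contradicts the optimality of $m^P$. ∎

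### A.2 Invariance of the benchmark (Lemma 2)

The matching $m^P$ is stable under $Q$. Hence each player either has the same arm in $m^Q$ and $m^P$ or strictly prefers $m^Q$ under $Q$. In the latter case she also strictly prefers it under $P$.

If $m^Q\ne m^P$, apply Lemma 1 with profile $P$ and $m=m^Q$. The resulting player $k$ has $m^Q(k)=m^P(k)$ and ranks $b$ above this arm under $P$, and hence under $Q$. She outranks the holder of $b$ in $m^Q$, contradicting the stability of $m^Q$. ∎

### A.3 Audited deferred acceptance (Proposition 1)

*Part 1.* An arm first becomes lost only while it is current, so each player ranks her lost arms above her current arm.

No player $j$ ever loses $b=m^P(j)$. Consider the first round in which this happens, and let $k$ be the winner. Player $k$ claims $b$ and has not lost $m^P(k)\neq b$, so $b\succ_km^P(k)$. Since $k$ outranks $j$ at $b$, this contradicts stability.

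Every arm that $j$ prefers to $m^P(j)$ is occupied in $m^P$, so there are at most $N-1$ such arms. At most $N(N-1)$ market rounds therefore contain a rejection.

In any other market round, everyone is weakly better off than in $m^P$. The outcome is also stable. Indeed, if $j$ prefers $b$ to her arm, she has lost $b$. The highest-priority claimant of $b$ has never been rejected there, so he holds $b$ and outranks $j$. By optimality, the outcome is $m^P$.

Without audits, a round without rejections repeats forever, and one occurs among the first $N^2$ rounds.

*Part 2.* Take $k$ and $b$ from Lemma 1. Then $k\ne i$, because $k$ does not strictly prefer $m$ to $m^P$. Let $j$ be the holder of $b$ in $m$, whom $k$ outranks. We show that $k$ has not lost $b$. Suppose that she has.

First let $j\ne i$. Because the round is settled, $b$ was $j$'s current arm in an earlier audit of $b$ and has remained so. From that audit onward, $j$ has proposed to $b$ in every market round and every audit of $b$, without being rejected. If $k$ lost $b$ before that audit, then $k$ proposed to $b$ in it. Otherwise $k$ proposed to $b$ in the round in which she lost it, which was that audit, a later audit of $b$, or a later market round. In either case $j$ was rejected, a contradiction.

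Now let $j=i$. Let $k'$ be the highest-priority claimant of $b$ other than $i$. Since $k$ claims $b$, player $k'$ outranks $i$. Thus $b$ was not initially lost for $k'$. Nor has she lost it since, because the winner would have been a higher-priority claimant other than $i$, and claims persist. Hence $b$ is the current arm of $k'$, and $i$ could not have won it. This is again a contradiction.

So $k$ has not lost $b$. She therefore has a current arm, which is $m(k)$ because the round is settled. The ranking she uses places this arm above $b$. ∎

## B. Incentive-compatible learning (Theorem 1)

We may assume $T\ge K$, since otherwise both bounds are trivial.

### B.1 Concentration

For each player and arm, draw in advance a separate reward sequence for each sampling phase and one for the market rounds of guard mode. Let $\mathcal E$ be the event that

- for each $e\le T$, the average of the first $n_e$ entries of each epoch-$e$ sequence is within $2^{-e}$ of its mean; and
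- for each $n\le T$, the average of the first $n$ entries of each guard-mode sequence is within $\rho(n)$ of its mean.

By Hoeffding's inequality, each of these $2NKT$ conditions fails with probability at most $2\exp(-2\lambda)\le2T^{-4}$. The complement of $\mathcal E$ thus contributes at most $4NK/T^2\le4$ to either bound. The remaining arguments are pathwise on $\mathcal E$.

On $\mathcal E$, a sure player who follows the algorithm compares her arm in $m$ correctly with every other arm.

### B.2 Regret

Suppose everyone complies. Guard mode is never entered. Let $\widehat P$ be the estimated profile in some epoch. By Proposition 1(1), Phase 3 ends at $m^{\widehat P}$.

If the test passes, every player won her own arm and is therefore sure. The true profile and $\widehat P$ then place the same arms above each $m^{\widehat P}(j)$. Lemma 2 gives $m^{\widehat P}=m^*$.

In epoch $e=e_\Delta$, each player's average at $m^*(j)$ differs from each of her other averages by at least $\Delta-2\cdot2^{-e}>2\cdot2^{-e}$, with the correct sign. Lemma 2 gives $m^{\widehat P}=m^*$, and everyone is sure. The test passes because $m^*$ is stable.

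Since $2^{e_\Delta}\le8/\Delta$, the number of rounds before commitment to $m^*$ is at most
$$\sum_{e\le e_\Delta}\big((K+Nw_e)4^e\lambda+N^2+N\big)\le\frac{86(K+Nw_{e_\Delta})\lambda}{\Delta^2}+2N^2e_\Delta .$$

### B.3 Deviations in learning mode

Let $i$ use any strategy, and call $\mu_{i,m_t(i)}-v_i$ her *excess* in round $t$. The excess is always at most one. The round that triggers guard mode, if there is one, contributes at most one and is excluded below.

Each waiting round has excess $-v_i$. The sampling rounds of epoch $e$ have total excess at most $Nn_e$, since at most $N-1$ arms are better than $m^*(i)$ and she receives each at most $n_e$ times. Sampling begins only after waiting is complete. Even if the epoch is cut short, these two phases therefore have total excess at most $Nn_e\mathbf 1\{w_ev_i<1\}$.

At most $1+\log_4T$ epochs begin, and each spends at most $2N^2$ rounds in Phases 3 and 4.

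Commitment rounds have nonpositive excess. To see this, suppose that the test passes at $m$ with $\mu_{i,m(i)}>v_i$. Lemma 1, applied to the true profile, gives a player $k\ne i$ who prefers some arm $b$ to $m(k)$ and outranks its holder. Player $k$ won her own test round, so she is sure and ranks $b$ above $m(k)$. She then proposed in the test round for $b$, and its holder was rejected, a contradiction.

The total excess in learning mode is thus at most
$$O(N^2\ln T)+N\lambda\sum_{e:\,w_ev_i<1}4^e .$$

### B.4 Deviations in guard mode

There are at most $1+NK(1+\log_2T)$ stretches. Each contains at most $NK$ audits, at most $NK$ market rounds in which a player other than $i$ is rejected, and at most $NK$ market rounds that match a pair for the first time in the stretch. Together these rounds number $O(N^2K^2\ln T)$.

Every other market round is settled. In such a round, each $j\ne i$ with a current arm wins it. She also won it in an earlier market round of the stretch, and her first such win was followed by an audit of that arm.

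Consider a settled round with outcome $m$ and positive excess. Proposition 1(2), applied to the true profile, gives a matched player $k\neq i$ and an arm $b\ne m(k)$ with $\mu_{kb}\ge v_k\ge\mu_{k,m(k)}$. At least one of these two arms differs from $m^*(k)$, so
$$\mu_{kb}\ge\mu_{k,m(k)}+\Delta.$$
Moreover, at the start of the stretch, the index of $(k,m(k))$ was at least that of $(k,b)$, which was at least $\mu_{kb}$.

Let $n$ be the count of $(k,m(k))$ at that time. Either $n=0$ or $2\rho(n)\ge\Delta$, so $n\le4\lambda/\Delta^2$. The count does not exceed $\max\{1,2n\}$ during the stretch. The round under consideration therefore raises the count of $(k,m(k))$ to a value of at most $8\lambda/\Delta^2$.

Counts are never reset, so there are at most $8NK\lambda/\Delta^2$ such rounds. Adding the contributions proves part 2. ∎

## C. The price of incentives (Theorem 2)

Suppose an algorithm attains $A$ at floor $\gamma$. In this appendix $T\to\infty$, and implicit constants may depend on $N,K,\gamma$. For large $T$, every regret and every gain is at most $T^{1/20}/\Delta^2$. Put
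$$h:=\lfloor(N-1)/2\rfloor\ge N/4,\qquad \eta:=T^{-1/4},\qquad\delta:=T^{-3/10}.$$

### C.1 The markets

The players are $0$ and $x_r,y_r$ for $r=1,\dots,h$. The arms include $b$ and $a_r,c_r$ for $r=1,\dots,h$. If $N$ is even, the remaining player has mean $1$ at one further arm. The priority order begins $y_r,0,x_r$ at $a_r$ and $x_r,y_r$ at $c_r$. The remaining priorities are fixed arbitrarily.

Rewards are Bernoulli. Each player's unspecified means are distinct numbers in $[\gamma,3\gamma/2]$ that do not depend on $T$. They are below $1/4$.

In market $M$, the specified means are
$$\mu_{x_ra_r}=\mu_{y_rc_r}=1,\qquad \mu_{x_rc_r}=\mu_{y_ra_r}=1-\eta,\qquad \mu_{0b}=u,\qquad\mu_{0a_r}=u+d\Big(1+\frac{r-1}h\Big).$$
Player $0$ is *hesitant* if $(u,d)=(1/2,\delta)$ and *eager* if $(u,d)=(2\gamma,1/4)$. For either type, each of her proposals to an arm $a_r$ starts the chain in Example 1. The player-optimal stable matching of $M$ thus assigns $b$ to $0$, $c_r$ to $x_r$, and $a_r$ to $y_r$.

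Market $M_r$ differs from $M$ only in that $x_r$ has means $1$, $1/2$, and $1/2-\eta$ at $a_r$, $b$, and $c_r$. Here the chain started at $a_r$ ends when $x_r$ moves to $b$. The player-optimal stable matching assigns $a_r$ to $0$, $b$ to $x_r$, and $c_r$ to $y_r$. For $s\ne r$, it assigns $a_s,c_s$ to $x_s,y_s$ in some order.

For large $T$, any two means of one player in these markets differ by at least $\min\{d/h,\eta\}$. All regrets and gains are therefore at most
$$E:=\frac{T^{1/20}}{\min\{d/h,\eta\}^2}=\begin{cases}T^{0.55}&\text{if player $0$ is eager},\\ h^2T^{0.65}&\text{if she is hesitant}.\end{cases}$$

A player *imitates* another type by following the algorithm on rewards that she simulates from that type's distributions. Because rewards are private, the outcomes then have the same law as in the market where she has that type.

Let $Y_r$ be the expected number of rounds in which $x_r$ wins $a_r$. Let $Z_r$ be the expected number of rounds in which at least one of $x_r,y_r$ wins neither $a_r$ nor $c_r$. Player $0$ can win $a_r$ only in rounds of the second kind.

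### C.2 Player $x_r$ rarely wins $a_r$

Consider $M$, or $M_s$ with $s\ne r$. Players $x_r$ and $y_r$ have stable payoffs of at least $1-\eta$. Their means are at most $1$ on $\{a_r,c_r\}$ and at most $1/4$ elsewhere. Their regret bounds give
$$Z_r\le\tfrac83(\eta T+E).\tag{1}$$

Now consider $M_r$. By (1), player $0$ wins arms $a_s$ with $s\neq r$ in $O(\eta T+E)$ rounds in expectation. Each such round gives her at most $d$ above her stable payoff $\mu_{0a_r}$. Each round in which she wins none of $a_1,\dots,a_h$ gives her at least $d$ below it. Her regret bound therefore implies that she fails to win $a_r$ in only $O(\eta T+E/d)$ rounds in expectation.

The only arm worth more than $1/2$ to $x_r$ in $M_r$ is $a_r$. Adding his gain to his payoff from complying, we obtain
$$\overline U_{x_r}\le T/2+O(\eta T+E/d)\qquad\text{in }M_r.$$
By imitating his type in $M$, he earns at least
$$Y_r+(1/2-\eta)(T-Y_r-Z_r)\ge T/2+Y_r/2-\eta T-Z_r,$$
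where $Y_r$ and $Z_r$ are evaluated in $M$. Together with (1), this shows that, for either type of player $0$,
$$Y_r=O(\eta T+E/d)\qquad\text{in }M.\tag{2}$$

### C.3 The eager type earns little above her stable payoff

Consider $M$ with an eager player $0$. By (1) and (2), both $Y_r$ and $Z_r$ are $O(T^{3/4})$.

Player $x_r$ exceeds his stable payoff only at $a_r$, and then by $\eta$. Player $y_r$ exceeds his only at $c_r$, also by $\eta$. When $y_r$ wins $c_r$, player $x_r$ either wins $a_r$ or wins neither arm, so this happens in at most $Y_r+Z_r$ rounds in expectation. Each of them falls short by at least $1/2$ when he wins neither arm. Summing their regret bounds gives
$$Z_r/2\le\eta(2Y_r+Z_r)+2E=O(T^{0.55}).$$

Player $0$ exceeds $2\gamma$ only at the arms $a_r$. Adding her gain, we obtain
$$\overline U_0\le2\gamma T+O(T^{0.55}).\tag{3}$$

### C.4 The hesitant type must explore

Consider $M$ with a hesitant player $0$. Let $\mathbb P$ be the law of play, and let $X_r$ be the expected number of rounds in which she wins $a_r$. Let $F$ be the event that $x_r$ wins $a_r$ in fewer than $T/2$ rounds. By (2), $Y_r=O(T^{0.95})$, so $\mathbb P(F)\to1$.

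Let $\mathbb P'$ be the law of play when $\mu_{0a_r}$ is lowered to $1/2-\delta$. In that market, player $0$ never proposes to $a_r$ in deferred acceptance, so $a_r$ is the stable arm of $x_r$. His regret is $O(T^{0.65})$, and each round without $a_r$ costs him at least $\eta$. Markov's inequality gives $\mathbb P'(F)=O(T^{-0.1})$.

The divergence decomposition (Lattimore and Szepesvári, 2020, Lemma 15.1) states that $\mathrm{KL}(\mathbb P,\mathbb P')$ is the sum, over reward distributions, of the expected number of draws under $\mathbb P$ times the divergence per draw. It follows from the chain rule, so messages and private randomization do not affect it. Here only one distribution changes, and its mean changes by at most $3\delta$. For Bernoulli distributions, $\mathrm{kl}(p,q)\le(p-q)^2/(q(1-q))$. Combining these facts with data processing gives, for large $T$,
$$40\delta^2X_r\ge \mathrm{KL}(\mathbb P,\mathbb P')\ge\mathbb P(F)\ln\frac1{\mathbb P'(F)}-\ln2\ge(0.1-o(1))\ln T .$$
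Hence, for large $T$,
$$X:=\sum_rX_r\ge\frac{h\ln T}{500\,\delta^2}.\tag{4}$$

### C.5 Completion of the proof

In the hesitant market $M$, let $W$ be the expected number of rounds in which player $0$ wins none of $b,a_1,\dots,a_h$. Her regret is at least $W/4-2\delta X$, and the gap is $\delta$. Thus
$$W\le\frac{4A\ln T}{\delta^2}+8\delta X.\tag{5}$$

By imitating the hesitant type, the eager type earns at least $2\gamma T+X/4-2\gamma W$. Inequalities (3) and (5) give
$$\Big(\frac14-16\gamma\delta\Big)X\le\frac{8\gamma A\ln T}{\delta^2}+O(T^{0.55}).$$
Substitute (4), divide by $\ln T/\delta^2=T^{0.6}\ln T$, and let $T\to\infty$. This yields
$$A\ge \frac{h}{16000\,\gamma}\ge\frac N{64000\,\gamma}.$$

If the gap is instead defined over all pairs of arms, the bound $E$ and the orders of magnitude in Section C.4 remain valid. The gap in the hesitant market becomes $\delta/h$, so $A$ is replaced by $Ah^2$ in (5). We then obtain $A\ge1/(16000h\gamma)\ge1/(8000N\gamma)$. ∎

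## D. Private feedback (Theorem 3)

As before, assume $T\ge K$. Draw in advance $n$ sampling rewards for each player and arm, and let $\widehat P$ be the profile given by their averages. Its law does not depend on anyone's strategy. Let $Q$ be $\widehat P$ with player $i$'s ranking replaced by her true ranking. The sampling rounds and audits number at most
$$B:=Kn+K(1+T/\ell).$$

*Compliance.* By Proposition 1(1),
$$U_i\ge T\,\mathbb E\big[\mu_{i,m^{\widehat P}(i)}\big]-B-N^2.$$

*Deviation.* During sampling, a player $j\neq i$ can be rejected only in favor of $i$. Thus $i$ outranks $j$ at each of $j$'s initially lost arms. On every other arm, $j$ observes all $n$ rewards. The positions of lost arms in her ranking do not affect her play, so she acts as if she used $\widehat P_j$.

In at most $NK$ cycles does a player other than $i$ lose a new arm. Every market round of the other cycles is settled. Apply Proposition 1(2) with profile $Q$. Since the other players use exactly their rankings in $Q$, the misranking described there cannot occur. Player $i$ therefore wins no arm better than $m^Q(i)$ in a settled round, and
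$$\overline U_i\le T\,\mathbb E\big[\mu_{i,m^Q(i)}\big]+B+NK\ell .$$

*Comparison.* Under $\widehat P$, player $i$ weakly prefers $m^{\widehat P}(i)$ to $m^Q(i)$. Otherwise Lemma 1, applied to $\widehat P$ and the matching $m^Q$, would give a player $k\ne i$ who violates the stability of $m^Q$.

With probability at least $1-2NKT^{-4}$, all averages are within $\rho(n)$ of their means. On this event,
$$\mu_{i,m^Q(i)}\le\mu_{i,m^{\widehat P}(i)}+2\rho(n).$$
If also $2\rho(n)<\Delta$, Lemma 2 gives $m^{\widehat P}=m^Q=m^*$. The complementary event contributes $O(1)$ to total payoffs. Substituting into the bounds on $U_i$ and $\overline U_i$ proves both claims. ∎
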